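\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf The missing $\boldsymbol{(P,R,w)}$, $\boldsymbol{(P,r,w)}$ and $\boldsymbol{(P,D,r)}$ diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Santal\'o asked in 1961 for a complete system of inequalities relating any three of the area, perimeter, diameter, inradius, circumradius and minimal width of a planar convex body. Six of the twenty triples are currently listed as open. We settle the three that do not involve the area. To do so, we find the least perimeter for given width and circumradius, the least perimeter for given width and inradius, and the greatest perimeter for given diameter and inradius, for all values of the data. In the first and third problems the solution passes through four families of shapes and jumps at a critical ratio. One of these families consists of fans that join the equilateral triangle to the quarter of a disk.
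\end{abstract}

\section{Introduction}

Six classical quantities are attached to a planar convex body $K$: its area $A$, perimeter $P$, diameter $D$, inradius $r$, circumradius $R$ and minimal width $w$. Following a question of Blaschke \cite{Bl}, Santal\'o \cite{Sa} proposed to determine all the values that three of them can take simultaneously. The answer is called a \emph{complete system of inequalities}, and the set of admissible values, up to scaling, is the \emph{Blaschke--Santal\'o diagram} of the triple.

Santal\'o solved six of the twenty cases. Hern\'andez Cifre and Segura Gomis \cite{HS} solved $(D,R,w)$ and $(r,R,w)$. Hern\'andez Cifre \cite{H1,H2} solved $(D,r,w)$, $(A,D,R)$ and $(P,D,R)$, and B\"or\"oczky, Hern\'andez Cifre and Salinas \cite{BHS} solved $(A,r,R)$ and $(P,r,R)$. The most recent case, $(A,D,r)$, is due to Delyon, Henrot and Privat \cite{DHP}. The six triples listed as open in \cite{DHP,GM} are
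$$
(P,R,w),\quad (P,r,w),\quad (P,D,r),\qquad (A,P,D),\quad (A,R,w),\quad (A,r,w).
$$
For each of the first three, one of the two optimal bounds on the perimeter is known: see Gonz\'alez Merino \cite{GM}, and \cite{HSa} for earlier inequalities. In the opposite direction, the optimal bound was known only in the range reached by bodies of constant width, where it reads $P\geq\pi w$ or $P\leq\pi D$. Outside this range there were only estimates, such as $P\leq 2D+4r$ \cite{HT} and those of \cite{GM}.

In this paper we find the three missing bounds and describe the three diagrams entirely. Thus Santal\'o's problem is now solved for the ten triples that do not involve the area. We do not treat the other three open triples. For $(A,P,D)$, the reader should also consult the older works of Sholander \cite{Sh} and Hemmi \cite{He}.

The three proofs share one idea. The perimeter of $K$ depends only on the difference body $K-K$, and a constraint on $r$ or $R$ can be carried by three points of $K$. Each problem then becomes a problem about a triangle inscribed in $K$. The use of $K-K$ for such questions is classical (see \cite{Ku}), and the choice of three points opposite to the contact points of the incircle goes back to P\'al \cite{Pa}. From \cite{DHP} we borrow the distinction between a circumscribed strip and a circumscribed triangle, and the perturbation that rolls a tangent line around the incircle.

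Section~\ref{sec:main} states the results and Section~\ref{sec:diag} deduces the diagrams. Theorems~\ref{th:Rw}, \ref{th:rw} and \ref{th:Dr} are proved in Sections~\ref{sec:Rw}, \ref{sec:rw} and \ref{sec:Dr}.

\medskip
We use the following notation and standard facts.
\begin{itemize}
\item $B(x,\rho)$ is the closed disk of center $x$ and radius $\rho$, and $h_K$ is the support function of $K$. The width in the direction $u$ is $W_K(u)=h_K(u)+h_K(-u)$. Cauchy's formula gives
$$P(K)=\tfrac12\int_{\mathbb S^1}W_K=\tfrac12P(K-K).$$
\item For $d\geq0$ we set $\kappa(d)=\int_{-\pi/2}^{\pi/2}(d\cos\theta-1)_+\,d\theta$. Thus $\kappa=0$ on $[0,1]$, and
$$\kappa(d)=2\sqrt{d^2-1}-2\arccos(1/d)\qquad(d\geq1).$$
\item For $0\leq x\leq1$ we set
$$f(x)=2\sqrt{1-x^2}-2\arccos x,\qquad t(x)=\sqrt{\frac{1-x}{1+x}}.$$
Cutting the unit disk by a line at distance $x$ from the center changes its perimeter by $f(x)\leq0$. One has $f'=2t$, $f''=-f'/(1-x^2)$ and $t(\cos\beta)=\tan(\beta/2)$.
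\item Suppose that $w(K)>2r$, where $r=r(K)$, and put the origin at the center of an incircle. There are three contact points $I_i=ru_i$ with $\sum\lambda_iu_i=0$, $\lambda_i>0$ and $\sum\lambda_i=1$. The tangent lines $\ell_i$ at these points bound a triangle $T=T(K)\supset K$ of inradius $r$, whose sides are proportional to the $\lambda_i$, and
\begin{equation}\label{eq:bary}
\textstyle\sum_i\lambda_i\dist(x,\ell_i)=r\qquad(x\in T).
\end{equation}
The vectors $-u_1,u_3,-u_2,u_1,-u_3,u_2$ are in cyclic order.
\end{itemize}

\subsection{Optimization problems and main results}\label{sec:main}

After scaling, the problems to be solved are
\begin{align}
&\boxed{\inf\{P(K):\ w(K)=1,\ R(K)=R\}}&&R\geq1/2,\tag{$\mathcal P_1$}\label{P1}\\
&\boxed{\inf\{P(K):\ w(K)=1,\ r(K)=r\}}&&1/3\leq r\leq1/2,\tag{$\mathcal P_2$}\label{P2}\\
&\boxed{\sup\{P(K):\ D(K)=1,\ r(K)=r\}}&&0<r\leq1/2.\tag{$\mathcal P_3$}\label{P3}
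\end{align}
The indicated ranges contain all possible values of the data. We first describe the solutions of the two minimization problems. The values stated in the definitions follow from elementary geometry.

\begin{definition}[The Yamanouti set $K_Y(R)$ \cite{Ya}]
For $1/\sqrt3\leq R\leq2/3$, $K_Y(R)$ is the convex hull of an equilateral triangle of circumradius $R$ and of the three circular sectors of radius $1$ that fill its angles. For $R=1/\sqrt3$ it is the Reuleaux triangle. For $1/2\leq R<1/\sqrt3$, $K_Y(R)$ denotes the Minkowski convex combination of the Reuleaux triangle and the disk of diameter $1$ that has circumradius $R$. It has constant width.

In both cases $K_Y(R)$ has width $1$, circumradius $R$ and inradius $1-R$. It lies in an equilateral triangle of inradius $1-R$, and its perimeter is
$$P_Y(R)=\pi+3\kappa(\sqrt3R).$$
\end{definition}

\begin{definition}[The fan $K_F(R)$]
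Let $\pi/3\leq\gamma\leq\pi/2$, and consider the isosceles triangle with apex angle $\gamma$ and legs $1/\sin\gamma$. The fan of angle $\gamma$ is the convex hull of this triangle and of the circular sector of radius $1$ that fills its apex angle. It has width $1$, and its circumradius and perimeter are
\begin{equation}\label{eq:fan}
R=\frac1{2\sin\gamma\,\cos(\gamma/2)},\qquad P=2\cot\frac\gamma2+3\gamma-\pi.
\end{equation}
Set $R_0=3\sqrt3/8$. For $R_0\leq R\leq1/\sqrt2$, exactly one fan with $\gamma\geq\arccos(1/3)$ has circumradius $R$. We denote it by $K_F(R)$ and its perimeter by $P_F(R)$.
\end{definition}

\begin{definition}[The two-cap body $K_C(R)$]
For $R\geq1/2$, $K_C(R)$ is the convex hull of $B(0,1/2)$ and of two opposite points of norm $R$. It has width $1$, circumradius $R$ and perimeter $P_C(R)=\pi+\kappa(2R)$.
\end{definition}

\begin{theorem}\label{th:Rw}
The equation $P_Y=P_F$ has a unique root $R^\star\simeq0.6513$ in $[R_0,2/3]$. Problem \eqref{P1} is solved by $K_Y(R)$ if $R\leq R^\star$, by $K_F(R)$ if $R^\star\leq R\leq1/\sqrt2$, and by $K_C(R)$ if $R\geq1/\sqrt2$. Equivalently, every planar convex body satisfies the sharp inequality
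$$
P\geq w\,\Phi(R/w),\qquad
\Phi=\begin{cases}P_Y&\text{on }[1/2,R^\star],\\ P_F&\text{on }[R^\star,1/\sqrt2],\\ P_C&\text{on }[1/\sqrt2,\infty).\end{cases}
$$
\end{theorem}

\begin{theorem}\label{th:rw}
For every $r\in[1/3,1/2]$, Problem \eqref{P2} is solved by $K_Y(1-r)$. Equivalently, every planar convex body satisfies the sharp inequality
$$P\geq\pi w+3w\,\kappa\big(\sqrt3\,(1-r/w)\big).$$
\end{theorem}

We turn to the maximization problem. Let $r_E=1/(2\sqrt3)$ and $r_R=1-1/\sqrt3$ be the inradii of the equilateral triangle and of the Reuleaux triangle of diameter $1$.

\begin{definition}[The sets $K_S(r)$, $K_I(r)$ and $K_N(r)$]
The following sets have diameter $1$ and inradius $r$.
\begin{itemize}
\item For $r\leq1/2$, the slice $K_S(r)$ is the intersection of $B(0,1/2)$ with a centered strip of width $2r$. Its perimeter is $P_S(r)=\pi+f(2r)$.
\item For $r\leq r_E$, $K_I(r)$ is the triangle with sides $1,1,2s$, where $s\leq1/2$ is given by $r=s\,t(s)$. Its perimeter is $P_I(r)=2+2s$.
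\item For $r_E\leq r\leq r_R$, $K_N(r)$ is the Reuleaux triangle of width $1$, cut by the three lines at distance $r+1/\sqrt3$ from a vertex and parallel to the segment joining the other two vertices. Its perimeter is $P_N(r)=\pi+3f(r+1/\sqrt3)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:Dr}
The equation $P_S=P_I$ has a unique root $r^\star\simeq0.2636$ in $(0,r_E]$. As $r$ increases, Problem \eqref{P3} is solved successively by $K_S(r)$, $K_I(r)$, $K_N(r)$ and $K_Y(1-r)$. More precisely, every planar convex body satisfies the sharp inequality
$$
P\leq D\,\Psi(r/D),\qquad
\Psi=\begin{cases}P_S&\text{on }[0,r^\star],\\ P_I&\text{on }[r^\star,r_E],\\ P_N&\text{on }[r_E,r_R],\\ \pi&\text{on }[r_R,1/2].\end{cases}
$$
\end{theorem}

We do not claim that the solutions are unique, and in the constant width ranges they generally are not. Several of the sets above are also extremal for other inequalities, see \cite{BG}.

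\subsection{The Blaschke--Santal\'o diagrams}\label{sec:diag}

\begin{theorem}\label{th:diag}
Three positive numbers are the values of the corresponding quantities for some planar convex body if and only if they satisfy the following system.
\begin{enumerate}
\item For $(P,R,w)$: $\quad w\leq2R,\quad w\,\Phi(R/w)\leq P\leq2R\,\big(\pi+f(w/2R)\big)$.
\item For $(P,r,w)$: $\quad2r\leq w\leq3r,\quad w\,P_Y(1-r/w)\leq P,\quad(w-2r)\sqrt{4r-w}\;P\leq2rw^{3/2}$.
\item For $(P,D,r)$: $\quad2r\leq D,\quad2r\,\big(\pi+\kappa(D/2r)\big)\leq P\leq D\,\Psi(r/D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounds on $P$ that are not given by Theorems~\ref{th:Rw}--\ref{th:Dr} are proved in \cite{GM}. They are attained, respectively, by a slice, by an isosceles triangle whose two equal sides are the longest, and by a two-cap body. It remains to join the two extremal bodies by a connected family along which the two prescribed quantities are constant. We will use the fact that if two nested bodies have the same prescribed quantities, then so do their Minkowski convex combinations.

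1. Let $w=1$. The minimizer lies in $B(0,R)\cap\Sigma$, where $\Sigma$ is a strip of width $1$ containing $0$. We first interpolate between these two nested sets, and then translate $\Sigma$ to the centered position. Each intermediate set contains a diameter of $B(0,R)$, so it has circumradius $R$. It also contains a Minkowski convex combination of the two end sets, so it has width $1$.

2. Let $w=1$. If $r=1/2$, stadiums give every value $P\geq\pi$. Suppose $r<1/2$, and let $\lambda\in[1/3,r]$ and $h\in[1,3r]$. Let $T_{\lambda,h}$ be the triangle of inradius $r$ with sides proportional to $(\lambda,\lambda,1-2\lambda)$, intersected with the strip of width $h$ that rests on one of its longest sides. The inradius of $T_{\lambda,h}$ is $r$. Its width is continuous and nondecreasing in $h$, is at most $1$ for $h=1$, and equals $r/\lambda\geq1$ for $h=3r$. Hence the set of pairs $(\lambda,h)$ giving width $1$ is compact, and its fibers over $[1/3,r]$ are nonempty intervals. It is therefore connected. It contains $(r,3r)$, which gives the maximizer. It also contains $(1/3,1)$, and $T_{1/3,1}$ contains a copy of $K_Y(1-r)$.

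3. Let $D=1$. Each maximizer in Theorem~\ref{th:Dr} has a diameter $J$ that meets an incircle $B(x,r)$. We interpolate between the maximizer and $\conv(J\cup B(x,r))$, and then move $x$ along a segment to the midpoint of $J$. During this motion the hull keeps diameter $1$ and stays in a strip of width $2r$. The final set is the two-cap body.
\end{proof}

\section{Proof of Theorem \ref{th:Rw}}\label{sec:Rw}

Let $w(K)=1$ and $R(K)=R$. If $R\leq1/\sqrt3$, Cauchy's formula gives $P(K)\geq\pi=P_Y(R)$. We therefore assume $R>1/\sqrt3$.

The center of the circumcircle lies in the convex hull of at most three contact points. Hence $K$ contains a non-obtuse triangle $Q$ inscribed in this circle, possibly reduced to a diameter. Since $W_K\geq\max(1,W_Q)$,
$$P(K)\geq\pi+E(Q),\qquad E(Q)=\tfrac12\int_{\mathbb S^1}(W_Q-1)_+.$$
We minimize the continuous function $E$ over the compact set of such triangles. If $Q$ is not acute, it contains a diameter of the circle, and $\pi+E(Q)\geq P_C(R)$.

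\subsection{Geometrical description of acute minimizers}

Let $Q$ be acute, with angles $A_i$, sides $d_i=2R\sin A_i$ and heights $H_k=2R\sin A_i\sin A_j$. Here and below, $\{i,j,k\}=\{1,2,3\}$. Set $g(A)=\kappa(2R\sin A)$. This function is of class $C^1$, and $g'(A)=2\sqrt{(d^2-1)_+}\,\cot A$ with $d=2R\sin A$.

\begin{lemma}\label{lem:g}
Let $0<A<A'<\pi/2$. If $2R\sin A\geq1$, then $g'(A')-g'(A)$ has the sign of $1-2R\sin A\sin A'$. Otherwise $g'(A)=0\leq g'(A')$.
\end{lemma}

\begin{proof}
In the first case,
$$g'(A')^2-g'(A)^2=4(\sin^2A'-\sin^2A)\Big(\frac1{\sin^2A\,\sin^2A'}-4R^2\Big).$$
The second case is immediate.
\end{proof}

\begin{lemma}\label{lem:E}
One has $E=E_1+E_2+E_3$, where $E_k\leq\frac12(g(A_i)+g(A_j))$. Equality holds if $H_k\leq1$, while $E_k=d_k-A_k$ if $H_k\geq1$.
\end{lemma}

\begin{proof}
The directions of the three sides and of the three heights divide the set of unoriented directions into six intervals. The interval between the side $d_i$ and the height $H_k$ has length $\pi/2-A_j$. On it $W_Q=d_i\cos\theta$, where $\theta$ is the angle with the side, so $W_Q$ decreases from $d_i$ to $H_k$. This interval contributes at most $\frac12\kappa(d_i)$ to $E$, with equality if $H_k\leq1$. If $H_k\geq1$, it contributes $d_i\cos A_j-(\pi/2-A_j)$. We let $E_k$ be the sum of the contributions of the two intervals adjacent to $H_k$.
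\end{proof}

\begin{proposition}\label{prop:acute}
Suppose that an acute triangle $Q$ minimizes $E$. Then either $R\leq2/3$ and $\pi+E(Q)=P_Y(R)$, or $\pi+E(Q)$ is the perimeter of a fan of circumradius $R$.
\end{proposition}

\begin{proof}
Order the angles so that $A_1\leq A_2\leq A_3$. Then $H_1\geq H_2\geq H_3$. Set
$$\widetilde E=\sum_{k\in\mathcal J}(d_k-A_k)+\sum_{k\notin\mathcal J}\tfrac12\big(g(A_i)+g(A_j)\big),$$
where $\mathcal J$ is the set of indices $k$ such that $H_k>1$ for $Q$. By Lemma~\ref{lem:E}, $E\leq\widetilde E$ near $Q$, with equality at $Q$. So $Q$ is a local minimizer of $\widetilde E$ under the constraint $\sum A_i=\pi$.

\emph{If $\mathcal J=\{1,2,3\}$,} then $\widetilde E=2R\sum\sin A_k-\pi$ is strictly concave, which is impossible.

\emph{If $\mathcal J=\{1,2\}$,} then $\widetilde E=\sum_{i=1,2}\big(d_i-A_i+\frac12g(A_i)\big)$, and $d_1\geq H_2>1$. Differentiating in $A_1$ gives $\tan A_1=d_1+\sqrt{d_1^2-1}$. Hence $A_1>\pi/4$ and $d_1\sin2A_1=1$. Since $\pi/2<2A_1\leq A_1+A_2<\pi$, we obtain $H_2=d_1\sin(A_1+A_2)\leq1$, a contradiction.

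\emph{If $\mathcal J=\{1\}$,} we fix $A_1$. Up to a constant, $\widetilde E=\frac12(g(A_2)+g(A_3))$. As $2R\sin A_2\sin A_3>1$, Lemma~\ref{lem:g} shows that $\widetilde E$ decreases strictly when $A_2$ and $A_3$ move apart, even if they are initially equal. This is again impossible.

Therefore all heights are at most $1$, $\widetilde E=\sum g(A_i)$, and the three numbers $g'(A_i)$ are equal. They are positive because $d_3\geq\sqrt3R>1$. By Lemma~\ref{lem:g}, for each $k$ we have $A_i=A_j$ or $H_k=1$. If $Q$ is equilateral, then $3R/2=H_1\leq1$ and $\pi+E(Q)=P_Y(R)$.

Otherwise $Q$ is isosceles, since a scalene triangle has distinct heights. The heights onto its legs equal $1$ and the third one is at most $1$, so its apex angle $\gamma$ exceeds $\pi/3$. Its sides are $1/\sin\gamma$, $1/\sin\gamma$ and $1/\cos(\gamma/2)$. Thus $R$ is given by \eqref{eq:fan}, and
$$\pi+E(Q)=\pi+2\,(2\cot\gamma-\pi+2\gamma)+\Big(2\tan\frac\gamma2-\gamma\Big)=2\cot\frac\gamma2+3\gamma-\pi.\qedhere$$
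\end{proof}

\subsection{Comparison}

It remains to select the smallest of the values found, each of which is attained by an admissible body.

In \eqref{eq:fan}, $R$ decreases from $2/3$ to $R_0$ as $\gamma$ goes from $\pi/3$ to $\gamma_0=\arccos(1/3)$. It then increases to $1/\sqrt2$ as $\gamma$ goes to $\pi/2$. On both branches, $dP/dR=8\cos^3(\gamma/2)$. So for $R>R_0$ the branch $\gamma>\gamma_0$ has the smaller perimeter. In particular $P_F(2/3)<P_Y(2/3)$, because the fan of angle $\pi/3$ is the equilateral triangle $K_Y(2/3)$. Moreover,
$$2\sqrt2\leq P_F'\leq8(2/3)^{3/2}<4.4,\qquad P_Y'=6\sqrt{3-R^{-2}},\qquad P_C'=2\sqrt{4-R^{-2}}.$$
On $[R_0,1/\sqrt2]$ we have $P_C'\leq2\sqrt2$, and $P_F=P_C=2+\pi/2$ at the right end. Hence $P_F\leq P_C$ on this interval. On $[R_0,2/3]$ we have $P_Y'>4.7>P_F'$, and
$$P_Y(R_0)=3.3786\ldots<3.3797\ldots=P_F(R_0).$$
This gives the unique crossing point $R^\star$. Finally, on $[1/\sqrt3,R_0]$ the function $(P_Y')^2-(P_C')^2$ is increasing, so $P_Y-P_C$ reaches its maximum at an endpoint. It is negative at both endpoints. Theorem~\ref{th:Rw} follows. Note that $\Phi$ is nondecreasing.

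\section{Proof of Theorem \ref{th:rw}}\label{sec:rw}

Let $w(K)=1$, $r=r(K)$ and $\rho=1-r$. If $K\subset B(0,R)$, then $h_K\geq1-R$. Hence $R(K)\geq\rho$. When $r\geq0.36$ we have $\rho<R^\star$, and Theorem~\ref{th:Rw} gives $P(K)\geq\Phi(\rho)=P_Y(\rho)$.

From now on $r<0.36$. We need a constraint on the shape of $Q$ that excludes the fans of Theorem~\ref{th:Rw}. Let $T=T(K)$. Since $W_K(u_i)\geq1$, there is a point $v_i\in K$ with $\dist(v_i,\ell_i)=1$, that is, $v_i\cdot u_i=-\rho$. Let $Q$ be the triangle $v_1v_2v_3$, and $d_k=|v_i-v_j|$. By \eqref{eq:bary}, $\lambda_i\leq r$, so every $\lambda_i$ lies in $(0.28,0.36)$. For every point $z$,
\begin{equation}\label{eq:rho}
\rho=\textstyle\sum_i\lambda_i\,(z-v_i)\cdot u_i.
\end{equation}
In particular $R(Q)\geq\rho$.

\begin{lemma}\label{lem:cone}
For $i\neq j$, the vector $v_i-v_j$ lies in the open cone spanned by $-u_i$ and $u_j$, and $|v_i-v_j|>1$. Moreover, $P(K)\geq\pi+\sum_k\kappa(d_k)$.
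\end{lemma}

\begin{proof}
By \eqref{eq:bary}, $\dist(v_j,\ell_i)\leq(r-\lambda_j)/\lambda_i$. Therefore
$$1\geq(v_j-v_i)\cdot u_i=1-\dist(v_j,\ell_i)\geq\frac{1-\lambda_k-r}{\lambda_i}>\frac79.$$
Let $c=-u_i\cdot u_j$. From $|\lambda_iu_i+\lambda_ju_j|=\lambda_k$ we get
$$1-c=\frac{\lambda_k^2-(\lambda_i-\lambda_j)^2}{2\lambda_i\lambda_j}>\frac{0.28^2-0.08^2}{2\cdot0.36^2}>\frac29.$$
Write $v_i-v_j=-xu_i+yu_j$. Both $x+cy$ and $cx+y$ belong to $(7/9,1]$, and $c<7/9$. It follows that $x>0$ and $y>0$.

Suppose now that $d_1\leq1$, and take $z=(v_2+v_3)/2\in T$ in \eqref{eq:rho}. Using $\sqrt q\leq q+1/4$, we obtain
$$
\rho\leq\lambda_1+\tfrac12|\lambda_2u_2-\lambda_3u_3|=\lambda_1+\tfrac12\sqrt{1-2\lambda_1+(\lambda_2-\lambda_3)^2}\leq\tfrac58+\tfrac12\,0.08^2<0.64,
$$
a contradiction. The same argument applies to $d_2$ and $d_3$.

The arc $\{u\in\mathbb S^1:(v_i-v_j)\cdot u>1\}$ contains the direction of $v_i-v_j$, and contains neither $-u_i$ nor $u_j$. So it lies in the cone spanned by these two vectors, and the six arcs obtained in this way are disjoint. We have $W_K(u)\geq(v_i-v_j)\cdot u$ on each arc and $W_K\geq1$ everywhere. Cauchy's formula gives the last assertion.
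\end{proof}

\begin{lemma}\label{lem:sector}
If $\gamma$ is the largest angle of $Q$ and $s=\sin(\gamma/2)$, then $\rho\,(1+s)\leq1$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is the angle at $v_3$, and let $\Sigma$ be the sector of radius $1$ that fills it. Then $h_\Sigma(u_3)\leq1-\rho=r$. By Lemma~\ref{lem:cone}, the directions of $\Sigma$ lie in the arc that goes from $-u_1$ to $-u_2$ through $u_3$, and this arc contains neither $u_1$ nor $u_2$. So $h_\Sigma(u_1)$ and $h_\Sigma(u_2)$ are attained at corners of $\Sigma$. These corners belong to $Q\subset T$, since $d_1,d_2>1$. Thus $\Sigma\subset T$. The inradius of $\Sigma$ is $s/(1+s)$, whence $s/(1+s)\leq r$.
\end{proof}

Since $\rho>0.64$, Lemma~\ref{lem:sector} gives $s<0.57$, so $Q$ is acute. Its circumscribed circle therefore has radius $R(Q)\geq\rho$, and its angles $A_1,A_2,A_3=\gamma$ satisfy $d_k\geq2\rho\sin A_k$. Defining $g$ as in Section~\ref{sec:Rw} with $R=\rho$, we get
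$$P(K)\geq\pi+g(A_1)+g(A_2)+g(\gamma).$$
We decrease the right-hand side in two steps, using Lemma~\ref{lem:g}. First we bring $A_1$ and $A_2$ together, with $\gamma$ fixed. The sum does not increase, because $s\geq1/2$ and
$$2\rho\sin A_1\sin A_2\leq2\rho(1-s^2)\leq2(1-s)\leq1.$$
Then we decrease $\gamma$ to $\pi/3$, keeping $A_1=A_2$. The inequality $\rho(1+s)\leq1$ persists. The sum again does not increase, because
$$2\rho\sin A_1\sin\gamma=4\rho s(1-s^2)\leq4s(1-s)\leq1.$$
Hence $P(K)\geq\pi+3g(\pi/3)=P_Y(\rho)$, which proves Theorem~\ref{th:rw}.

\section{Proof of Theorem \ref{th:Dr}}\label{sec:Dr}

The value $\Psi(r)$ is attained by the sets named in the theorem, so only the inequality has to be proved.

\subsection{Comparison of the candidates}

\begin{lemma}\label{lem:Psi}
The number $r^\star$ is well defined. The function $\Psi$ is continuous, and strictly increasing on $[0,r_R]$. It satisfies $\Psi\geq P_S$ on $[0,1/2]$ and $\Psi\geq P_I$ on $[0,r_E]$. Moreover, $P_I'>4.5$ when $s\geq1/3$, and $P_N'(r)<4(1-2r)$ on $[r_E,r_R]$.
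\end{lemma}

\begin{proof}
The derivative
$$P_I'=\frac{2(1+s)\sqrt{1-s^2}}{1-s-s^2}$$
is increasing on $0\leq s\leq1/2$, and it exceeds $4.5$ at $s=1/3$. Thus $P_S-P_I$ is concave. It vanishes at $0$ with slope $2$, and $P_S(r_E)=2.86\ldots<3=P_I(r_E)=P_N(r_E)$. This defines $r^\star$ and gives the assertions on $[0,r_E]$.

For $r\in[r_E,r_R]$, let $x=r+1/\sqrt3$ and $\tau=t(x)\leq2-\sqrt3$. Since $1-x=2\tau^2/(1+\tau^2)$,
$$4(1-2r)=8(1-x)+8/\sqrt3-4\geq14.9\,\tau^2+0.618>6\tau=P_N'(r).$$
As $P_S'=4t(2r)\geq4(1-2r)$, the function $P_N-P_S$ decreases on $[r_E,r_R]$. It is positive at $r_R$, hence on the whole interval.
\end{proof}

\subsection{Geometrical description of a maximizer}

By Blaschke's selection theorem, some $K$ maximizes $P(K)-\Psi(r(K))$ among compact convex sets of diameter at most $1$. We argue by contradiction and assume that this maximum is positive. Let $r=r(K)$. Then $0<r<r_R$, and the strict monotonicity of $\Psi$ gives
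\begin{equation}\label{eq:M}
D(K')\leq1,\quad r(K')\leq r,\quad P(K')\geq P(K)\quad\Longrightarrow\quad r(K')=r,\quad P(K')=P(K).
\end{equation}
If $w(K)=2r$, then $K-K$ lies in a copy of $2K_S(r)$, so that $P(K)\leq P_S(r)\leq\Psi(r)$. Hence $w(K)>2r$, and we may consider $T=T(K)$, with the origin $O$ at the incenter.

Let $\mathcal H_i\supset T$ be the half-plane bounded by $\ell_i$. Choose an extreme point $v_i$ of $K$ with outer normal $-u_i$, and set $w_i=\dist(v_i,\ell_i)=W_K(u_i)$. Note that $2r\leq w_i\leq1$.

We need the following classical fact \cite{Eg,CG}, which says that in a normed plane every bounded set can be completed to a body of constant width: \emph{if $L=-L$ is a planar convex body and $X$ is a nonempty set with $X-X\subset L$, then there is a convex body $K'\supset X$ with $K'-K'=L$.}

\begin{proposition}\label{prop:structure}
For $i\neq j$, either $|v_i-v_j|=1$, or $v_i\in\ell_j$ and $v_j\in\ell_i$.
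\end{proposition}

\begin{proof}
We first show that $v_1$ maximizes the distance to $\ell_1$ on $T\cap B(v_2,1)\cap B(v_3,1)$. Suppose that a point $v_1'$ of this set is farther from $\ell_1$. Set $X=\{v_1',v_2,v_3\}$ and
$$L=\conv\big((K-K)\cup(X-X)\big)\subset B(0,1),$$
and let $K'\supset X$ satisfy $K'-K'=L$. Then
$$h_{K'}(u_i)\leq h_L(u_i)-h_X(-u_i)=\max\big(w_i-h_X(-u_i),\,h_X(u_i)\big)\leq r,$$
so $K'\subset T$. Also $D(K')\leq1$ and $P(K')\geq P(K)$. By \eqref{eq:M}, $P(K')=P(K)$, which forces $L=K-K$. But then $h_{K'}(u_1)\leq w_1-h_X(-u_1)<r$. Thus $r(K')<r$, contrary to \eqref{eq:M}.

Suppose now that $|v_1-v_2|<1$ and $v_1\notin\ell_2$. Then $v_1$ maximizes $x\mapsto-x\cdot u_1$ on $\mathcal H_3\cap B(v_3,1)$. Therefore
$$-u_1=\mu(v_1-v_3)+\nu u_3,\qquad\mu,\nu\geq0,$$
with $\mu=0$ unless $|v_1-v_3|=1$. As $u_1\neq-u_3$, we have $\mu>0$ and $|v_1-v_3|=1$. Since $K\subset B(v_1,1)$, every $x\in K\setminus\{v_3\}$ satisfies
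$$(x-v_3)\cdot u_1=\mu\,(x-v_3)\cdot(v_3-v_1)-\nu\,(x-v_3)\cdot u_3<0.$$
It follows that $v_3=I_1$. This is impossible, because the only outer normal of $K$ at $I_1$ is $u_1$. The other pairs of indices are treated in the same way.
\end{proof}

Since $v_i\notin\ell_i$, the $v_i$ are three distinct extreme points. They span a triangle $Q$, and the points $v_1,I_3,v_2,I_1,v_3,I_2$ are distinct and in cyclic order on $\partial K$.

Let $\Gamma_i$ be the part of the boundary of $B(v_i,1)\cap\mathcal H_i$ that lies in the angle of $Q$ at $v_i$, and let $\Lambda_i$ be its length. By Proposition~\ref{prop:structure}, $\Gamma_i$ joins $v_j$ to $v_k$. It encloses the convex arc of $\partial K$ that joins these two points through $I_i$. Hence
\begin{equation}\label{eq:Lambda}
P(K)\leq\Lambda:=\Lambda_1+\Lambda_2+\Lambda_3.
\end{equation}
Suppose that both sides of $Q$ at $v_i$ have length $1$, and let $\omega$ be their angle. The line $\ell_i$ meets the corresponding sector at $I_i$, and $v_j,v_k\in\mathcal H_i$. So the cap that $\ell_i$ cuts from $B(v_i,1)$ lies in this sector, and
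\begin{equation}\label{eq:cap}
\Lambda_i=\omega+f(w_i).
\end{equation}
We now distinguish cases according to the number of sides of $Q$ of length $1$.

\subsection{First case: $Q$ has three unit sides}

Here $r\geq r(Q)=r_E$. Since $B(O,r)\subset K$, we have $\sqrt3/2\leq w_i\leq r+|v_i|\leq1$. Set $x_0=r+1/\sqrt3$ and $\xi_i=|v_i|-1/\sqrt3$. By \eqref{eq:Lambda} and \eqref{eq:cap},
$$P(K)\leq\pi+\textstyle\sum_if(x_0+\xi_i).$$
On $[\sqrt3/2,1)$ we have $-f''\geq-f''(\sqrt3/2)=4f'(\sqrt3/2)\geq4f'(x_0)$. Hence
$$f(x_0+\xi_i)\leq f(x_0)+f'(x_0)\,(\xi_i-2\xi_i^2).$$
Let $G$ be the centroid of $Q$. From $\sum|v_i|^2=1+3|G|^2$ and $|v_i|^2-|v_j|^2=2G\cdot(v_i-v_j)$, we deduce
$$
\frac2{\sqrt3}\sum\xi_i+\sum\xi_i^2=3|G|^2=\frac12\sum_{i<j}\big(|v_i|^2-|v_j|^2\big)^2\leq6(1-r_E)^2\sum\xi_i^2.
$$
As $6(1-r_E)^2<3.1$, this gives $\sum\xi_i\leq2\sum\xi_i^2$. Thus $P(K)\leq\pi+3f(x_0)=\Psi(r)$, a contradiction.

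\subsection{Second case: $Q$ has exactly two unit sides}

Assume that $|v_1-v_3|=|v_2-v_3|=1$. Let $2\theta<\pi/3$ be the angle of $Q$ at $v_3$, and set $s=\sin\theta$ and $c=\cos\theta$. Then $|v_1-v_2|=2s<1$, so $v_1\in\ell_2$ and $v_2\in\ell_1$. The inradius of $Q$ is $r_Q=s(1-s)/c$.

The lines $\ell_1$, $\ell_2$ and $(v_1v_2)$ bound a triangle $T_0\subset T$. It contains $Q$, because of the cyclic order. Let $2a$ be its angle at $\ell_1\cap\ell_2$, and let $\varphi_1,\varphi_2$ be its angles at $v_2$ and $v_1$. Thus
$$\varphi_i=\frac\pi2-\theta+\varepsilon_i,\qquad\varepsilon_i\geq0,\qquad\varepsilon_1+\varepsilon_2=2(\theta-a),\qquad w_i=2s\sin\varphi_i\quad(i=1,2).$$
Set $\delta=(\varphi_1-\varphi_2)/2$, so that $|\delta|\leq\theta-a$. Set also $\bar w=(w_1+w_2)/2$ and $r_0=r(T_0)$. Elementary trigonometry gives
\begin{gather}
r\geq r_0=s\,\frac{\cos\delta-\sin a}{\cos a}\geq\underline r:=s\big(c-(1-s)\tan a\big)=r_Q+s(1-s)(\tan\theta-\tan a),\label{eq:r0}\\
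\bar w=2s\cos a\cos\delta=2r_0+2s\tan a\,(1-\sin a\cos\delta).\label{eq:wbar}
\end{gather}
For $i=1,2$, the curve $\Gamma_i$ consists of a segment of $\ell_i$ and of a circular arc. Their lengths are $2s\cos\varphi_i+\sqrt{1-w_i^2}$ and $\varphi_i-\theta-\arccos w_i$. Therefore
\begin{equation}\label{eq:leg}
\Lambda_i=2s\cos\varphi_i+\tfrac12f(w_i)+\varphi_i-\theta\qquad(i=1,2).
\end{equation}
Together with \eqref{eq:cap}, this yields
\begin{equation}\label{eq:total}
\Lambda=\pi-2a+\sum_{i=1,2}\Big(\tfrac12f(w_i)+w_i\tan a\Big)+f(w_3).
\end{equation}

\subsubsection{Subcase $s\leq1/3$: comparison with the slice}

Since $f$ is concave and nonpositive, \eqref{eq:wbar} and \eqref{eq:total} give
\begin{align*}
\Lambda-P_S(r_0)&\leq-2a+2\bar w\tan a+2t(2r_0)(\bar w-2r_0)\\
&=-2a+4s\sin a\cos\delta+4s\,t(2r_0)\tan a\,(1-\sin a\cos\delta).
\end{align*}
The coefficient of $\cos\delta$ is positive, so we may replace $\cos\delta$ by $1$. With $z=\sin a$, we get
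$$\Lambda-P_S(r_0)\leq-2a+4sz\,\big(1+t(2\underline r)\,t(z)\big).$$
Now $t(x)t(y)=t\big(\frac{x+y}{1+xy}\big)$. We claim that $\frac{2\underline r+z}{1+2\underline rz}\geq2sc$. Indeed, this amounts to $z(1-4\underline r\,sc)\geq2s(1-s)\tan a$. The left-hand side is at least $z\cos^22\theta>0.6z$, and the right-hand side is at most $4z/(9c)<0.5z$. Hence $t(2\underline r)\,t(z)\leq t(2sc)=\frac{c-s}{c+s}$, and
$$\Lambda-P_S(r_0)\leq-2a+\frac{8z}{1/s+1/c}\leq-2a+2z\leq0.$$
Thus $P(K)\leq P_S(r)\leq\Psi(r)$, a contradiction.

\subsubsection{Subcase $s>1/3$ and $r\leq r_E$: comparison with the isosceles triangle}

We compare each $\Lambda_i$ with the corresponding side of $Q$.

\emph{The legs.} As a function of $\varphi_i\in[\pi/2-\theta,\pi/2+\theta]$, the expression \eqref{eq:leg} equals $1$ at the left end. Its derivative is
$$t(w_i)\Big(2s\cos\varphi_i+\sqrt{1-w_i^2}\Big).$$
The second factor decreases from the value $1$, and the first is at most $t(2sc)=\frac{c-s}{c+s}<0.4776$. Since $s(1-s)\geq2/9$, \eqref{eq:r0} gives
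\begin{equation}\label{eq:legs}
\Lambda_1+\Lambda_2\leq2+0.9552\,(\theta-a)\leq2+4.3\,(r_0-r_Q).
\end{equation}

\emph{The base.} By \eqref{eq:cap} and concavity,
$$\Lambda_3\leq2s+f'(c)\,(w_3-c),\qquad f'(c)=\frac{2s}{1+c}\leq1.08\,s.$$
Let $r-\eta_i$ be the signed distance from $O$ to the side of $Q$ opposite to $v_i$, counted positively inside $Q$. Then $\eta_i\geq0$, since $I_i$ lies on this side or beyond it. Computing the areas of $Q$ and of $T_0$ from the point $O$ gives
$$\eta_1+\eta_2+2s\eta_3=(2+2s)(r-r_Q),\qquad r-r_0=\frac{2s}{P(T_0)}\,\eta_3\geq\frac{\sin a}{1+\sin a}\,\eta_3.$$
The distance from $O$ to the axis of $Q$ is $\xi=|\eta_1-\eta_2|/(2c)\leq\sqrt3\,(r-r_Q)$. Moreover $r-r_Q\leq r_E-\sqrt2/6<0.053$ and $c-r>0.577$. Hence
$$w_3\leq r+|v_3|=r+\sqrt{(c-r+\eta_3)^2+\xi^2}\leq c+\eta_3+0.14\,(r-r_Q).$$
Next, $\tan a\geq0.3s$. Otherwise \eqref{eq:r0} would give $r\geq s(c-0.075)\geq0.289>r_E$. Consequently $\sin a/(1+\sin a)\geq0.258\,s$, and
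\begin{equation}\label{eq:base}
\Lambda_3\leq2s+4.3\,(r-r_0)+0.08\,(r-r_Q).
\end{equation}
Adding \eqref{eq:legs} and \eqref{eq:base} and using Lemma~\ref{lem:Psi}, we find
$$P(K)\leq P_I(r_Q)+4.5\,(r-r_Q)\leq P_I(r)\leq\Psi(r),$$
a contradiction.

\subsubsection{Subcase $r>r_E$: a perturbation}

Translate $\ell_1$ and $\ell_2$ outwards by a small amount $\eta>0$, keeping $v_3$ and $\ell_3$ fixed. Rotate $v_1$ and $v_2$ about $v_3$, away from each other, so that they stay on the translates of $\ell_2$ and $\ell_1$. They remain in $\mathcal H_3$. We obtain a triangle $T_\eta$ and three curves $\Gamma_i$, whose total length $\Lambda(\eta)$ is still given by \eqref{eq:total}, with the same $a$ and $w_3$.

These curves bound an admissible set $K_\eta$. Indeed, the outer normals of $\Gamma_1,\Gamma_2,\Gamma_3$ belong respectively to the arcs
$$N_1=[u_1,\,v_3-v_1],\qquad N_2=[v_3-v_2,\,u_2],\qquad N_3=[v_1-v_3,\,v_2-v_3],$$
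which are in cyclic order. So $K_\eta$ is convex, and $K_\eta\subset T_\eta$ because $u_i\in N_i$. If $u\in N_i$, then $-u$ is an outer normal at $v_i$, and the width in the direction $u$ is at most $1$. If neither $u$ nor $-u$ belongs to one of the $N_i$, both support lines pass through vertices of the perturbed triangle $Q$. Hence $D(K_\eta)\leq1$.

Let $z=\sin a$. We have $r(T_\eta)=r+(\lambda_1+\lambda_2)\eta\leq r+\eta/(1+z)$. The point $v_1$ moves orthogonally to $[v_1,v_3]$ with initial speed $1/\cos\varepsilon_2$, and $\varepsilon_2\leq\pi/3-2a$. Therefore
$$w_1'(0)=1+\frac{\cos(2a+\varepsilon_2)}{\cos\varepsilon_2}\geq1+\frac1{\cos2a+\sqrt3\sin2a}\geq1+\frac1{1+2\sqrt3\,z}\geq\frac{1.9}{1+z}.$$
The last step is a quadratic inequality in $z$ with negative discriminant. The same bound holds for $w_2'(0)$. By \eqref{eq:total},
$$(1+z)\,\Lambda'(0)\geq1.9\,X,\qquad X=S+2z,\qquad S=t(w_1)+t(w_2).$$

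It remains to bound $X$ from below. Since $\arccos w_i\geq\pi/2-\varphi_i$, we have $S\geq a\geq z$, so $S\geq X/3$. Since $w_i\geq2r>1/\sqrt3$, we have $1-w_i=t(w_i)\sqrt{1-w_i^2}\leq0.82\,t(w_i)$. Finally, \eqref{eq:wbar} gives $\bar w\leq2r+z$, because $2s<1$ and $\cos\delta\geq\tan(a/2)$. Altogether,
$$2(1-2r)\leq2-2\bar w+2z\leq0.82\,S+2z\leq0.94\,X.$$
Thus $(1+z)\Lambda'(0)>4(1-2r)>\Psi'(r)$ by Lemma~\ref{lem:Psi}. For small $\eta$, it follows that
$$P(K_\eta)-\Psi(r(K_\eta))\geq\Lambda(\eta)-\Psi\Big(r+\frac\eta{1+z}\Big)>P(K)-\Psi(r),$$
which contradicts the choice of $K$.

\subsection{Third case: $Q$ has at most one unit side}

Suppose first that $K=T$, so that $Q=T$. Let $b$ be its longest side, and let $\tau_1,\tau_2$ be the tangents of the halves of the adjacent angles. Then $b=r(1/\tau_1+1/\tau_2)$ and $P(T)=2b/(1-\tau_1\tau_2)$. Moving $1/\tau_1$ and $1/\tau_2$ slightly apart, with $b$ and $r$ fixed, increases the perimeter and keeps the other two sides shorter than $1$. This contradicts \eqref{eq:M}.

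If $Q$ has no unit side, Proposition~\ref{prop:structure} gives $K=T$. So we may assume that $|v_1-v_2|=1$ and $K\neq T$. Then $v_1,v_2\in\ell_3$ and $\{v_3\}=\ell_1\cap\ell_2$. The set $T\cap B(v_1,1)\cap B(v_2,1)$ contains $K$ and lies in a Reuleaux triangle of width $1$. By \eqref{eq:M}, it equals $K$.

We say that $\ell_1$ is \emph{free} if $v_2\notin\ell_1$, and that $\ell_2$ is free if $v_1\notin\ell_2$. One of them is free, say $\ell_1$. We roll $\ell_1$ around the incircle, keeping $\ell_2,\ell_3,v_1,v_2$ fixed. The set $T\cap B(v_1,1)\cap B(v_2,1)$ keeps diameter at most $1$ and inradius at most $r$, so its perimeter $P$ has a local maximum at $K$. We show that this is impossible.

\subsubsection{The first two derivatives}

Choose coordinates with $I_3=(0,0)$, $O=(0,r)$, $v_1=(-x,0)$ and $v_2=(1-x,0)$. Since $B(O,r)\subset B(v_2,1)$, we have $x\geq r$. Let $\alpha$ and $\alpha'$ be the angles of $T$ between $\ell_3$ and the lines $\ell_1$ and $\ell_2$. We use $\alpha$ as the parameter, and set
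\begin{gather*}
w_1=r+r\cos\alpha+x\sin\alpha=\cos\beta,\qquad p=x\cos\alpha-r\sin\alpha,\qquad m=\sin\beta-p,\\
t=\tan\frac\beta2,\qquad\tau=\tan\frac\alpha2,\qquad k=\tan\frac{\alpha+\alpha'}2>\tau.
\end{gather*}
Here $\beta>0$, since $v_3\in\ell_1$ is interior to $B(v_1,1)$. The point $I_1$ divides the side of $K$ on $\ell_1$ into a part of length $rk$, ending at $v_3$, and a part of length $m\leq r/\tau$. The second part is followed by an arc of length $\pi/2-\alpha-\beta>0$, ending at $v_2$. The side on $\ell_2$ also contains a part of length $rk$. Hence
$$P=2rk+m-\alpha-\beta+\text{const}.$$
Using $dw_1/d\alpha=p$ and $dp/d\alpha=r-w_1$, we obtain
$$P'=rk^2-tm,\qquad P''=rk(1+k^2)+p-t(w_1-r)-\frac{tp^2}{\sin^2\beta}.$$
Write $m=\sigma\sin\beta$, and recall that $t\sin\beta=1-w_1$. The conditions $P'=0$ and $P''\leq0$ become
\begin{equation}\label{eq:opt}
rk^2=tm=\sigma(1-w_1),\qquad r(k+t)(1+k^2)\leq t\sigma^2.
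\end{equation}

We may assume that $p\geq0$, that is, $\sigma\leq1$. Indeed, if $p<0$ then $\tan\alpha>x/r\geq1$, so $\beta<\pi/2-\alpha<\alpha$. Thus $rk^2=tm<\tau m\leq r$, which means that $\alpha+\alpha'<\pi/2$. If $\ell_2$ were not free, we would have $x=r\cot(\alpha'/2)>r\tan\alpha$, contrary to $p<0$. So $\ell_2$ is free and $\alpha'<\pi/4$. Exchanging the roles of $\ell_1$ and $\ell_2$ then gives $p\geq0$.

\subsubsection{Conclusion}

Set $Z=(1-w_1)/k^2=r/\sigma$, so that $\sin\beta/k=\sqrt{(1+w_1)Z}$. Dividing the inequality in \eqref{eq:opt} by $t\sigma$ gives
\begin{equation}\label{eq:Z}
(1+k^2)\Big(Z+\frac{\sin\beta}k\Big)\leq\sigma\leq1.
\end{equation}
In particular $\sin\beta\leq k/(1+k^2)\leq1/2$. Hence $w_1>0.86$ and $t/k\leq1/(1+w_1)<0.54$. Since $\tau\leq r/m=t/k^2$ and $\tau<k$, we also have $\tau^2<0.54$.

On the other hand, the identity $w_1\cos\alpha-p\sin\alpha=r(1+\cos\alpha)$ gives
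$$w_1(1-\tau^2)=2(r+p\tau)\leq2(m+p)\,\frac t{k^2}=2Z.$$
So $Z\geq0.43\,(1-\tau^2)$, and the left-hand side of \eqref{eq:Z} is at least
$$0.43\,(1-\tau^4)+0.89\,(1+\tau^2)\sqrt{1-\tau^2}\geq0.3+0.89>1.$$
Here we used that $(1+y)^2(1-y)\geq1$ for $0\leq y\leq0.54$. This contradicts \eqref{eq:Z}.

Every case has led to a contradiction. Therefore $P(K)\leq\Psi(r(K))$ whenever $D(K)\leq1$, and Theorem~\ref{th:Dr} is proved.

\begin{thebibliography}{99}
\bibitem{Bl} W.~Blaschke. Eine Frage \"uber konvexe K\"orper. \emph{Jahresber. Deutsch. Math.-Verein.} 25 (1916), 121--125.
\bibitem{BHS} K.~B\"or\"oczky Jr., M.~A.~Hern\'andez Cifre and G.~Salinas. Optimizing area and perimeter of convex sets for fixed circumradius and inradius. \emph{Monatsh. Math.} 138 (2003), 95--110.
\bibitem{BG} R.~Brandenberg and B.~Gonz\'alez Merino. A complete 3-dimensional Blaschke--Santal\'o diagram. \emph{Math. Inequal. Appl.} 20 (2017), 301--348.
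\bibitem{CG} G.~D.~Chakerian and H.~Groemer. Convex bodies of constant width. In \emph{Convexity and its Applications}, Birkh\"auser, 1983, 49--96.
\bibitem{DHP} A.~Delyon, A.~Henrot and Y.~Privat. The missing $(A,D,r)$ diagram. \emph{Ann. Inst. Fourier} 72 (2022), 1941--1992.
\bibitem{Eg} H.~G.~Eggleston. Sets of constant width in finite dimensional Banach spaces. \emph{Israel J. Math.} 3 (1965), 163--172.
\bibitem{GM} B.~Gonz\'alez Merino. Narrowing the gaps of the missing Blaschke--Santal\'o diagrams. arXiv:2309.07772.
\bibitem{He} D.~Hemmi. The minimum area of convex curves for given diameter and perimeter. \emph{Proc. Japan Acad.} 30 (1954), 791--796.
\bibitem{HT} M.~Henk and G.~A.~Tsintsifas. Some inequalities for planar convex figures. \emph{Elem. Math.} 49 (1994), 120--125.
\bibitem{H1} M.~A.~Hern\'andez Cifre. Is there a planar convex set with given width, diameter, and inradius? \emph{Amer. Math. Monthly} 107 (2000), 893--900.
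\bibitem{H2} M.~A.~Hern\'andez Cifre. Optimizing the perimeter and the area of convex sets with fixed diameter and circumradius. \emph{Arch. Math.} 79 (2002), 147--157.
\bibitem{HSa} M.~A.~Hern\'andez Cifre and G.~Salinas. Some optimization problems for planar convex figures. \emph{Rend. Circ. Mat. Palermo (2) Suppl.} 70 (2002), 395--405.
\bibitem{HS} M.~A.~Hern\'andez Cifre and S.~Segura Gomis. The missing boundaries of the Santal\'o diagrams for the cases $(d,w,R)$ and $(w,R,r)$. \emph{Discrete Comput. Geom.} 23 (2000), 381--388.
\bibitem{Ku} T.~Kubota. Einige Ungleichheitsbeziehungen \"uber Eilinien und Eifl\"achen. \emph{Sci. Rep. T\^ohoku Imp. Univ.} 12 (1923), 45--65.
\bibitem{Pa} J.~P\'al. Ein Minimumproblem f\"ur Ovale. \emph{Math. Ann.} 83 (1921), 311--319.
\bibitem{Sa} L.~A.~Santal\'o. Sobre los sistemas completos de desigualdades entre tres elementos de una figura convexa plana. \emph{Math. Notae} 17 (1961), 82--104.
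\bibitem{Sh} M.~Sholander. On certain minimum problems in the theory of convex curves. \emph{Trans. Amer. Math. Soc.} 73 (1952), 139--173.
\bibitem{Ya} M.~Yamanouti. Notes on closed convex figures. \emph{Proc. Phys.-Math. Soc. Japan} 14 (1932), 605--609.
\end{thebibliography}

\end{document}
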